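# Stationary Equilibria of Large Dynamic Games: Sharp Conditions for Existence, Approximation, and Fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adlakha, Johari, and Weintraub studied dynamic games with many players and unbounded states. They proved that a stationary equilibrium (SE) exists, and that every SE is light-tailed and asymptotically an equilibrium of the finite game. They assumed decreasing returns and monotone, separable dynamics with bounded increments. We obtain the same conclusions without separability or bounded increments, and without monotonicity when marginal payoffs vanish. Our theorem also admits constant returns, entry and exit, and firms with positive drift at large states. It bounds all SE by one explicit distribution. For controlled random walks with nonzero limiting drift, its conditions are necessary and sufficient. In the quality ladder model we locate the exact boundary for existence, which can lie inside the region of increasing returns. With a positive floor on investment, we also determine market structure in every Markov perfect equilibrium of that model. Decreasing returns keep the industry fragmented for a stretched-exponential time, and superlinear power returns lead to monopoly almost surely.

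## 1. Introduction

Industries whose firms invest and compete over time are usually modeled as stochastic games. Markov perfect equilibria (MPE) of these games are hard to compute beyond a handful of firms. Applied work therefore relies on *stationary equilibrium* (SE), in which each firm responds to a fixed distribution of competitors (Jovanovic and Rosenthal 1988, Hopenhayn 1992).

Adlakha, Johari, and Weintraub (2015), henceforth AJW, justified this practice on unbounded state spaces. Their Corollary 1 and Theorem 2 show that an SE exists, that every SE has light tails, and that every SE has the *asymptotic Markov equilibrium* (AME) property. Besides decreasing returns, they assume bounded increments, independent coordinates, monotone transitions, increments that fall with the state, and negative drift for each large myopic firm.

We ask two questions. *Which of these hypotheses are needed?* And *where is the boundary between fragmentation and concentration?* AJW suggest that their conditions come close to this boundary, but prove no converse. Our results are as follows.

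1. *Existence and light tails.* Theorem 1 contains the AJW theorem for unbounded state spaces. It drops independent coordinates and falling increments. It also drops monotonicity when marginal payoffs vanish, and an example shows that this cannot be done in general. Returns may be constant, firms may exit, and large firms need only shrink on average. A moment of order $p+1$ on increments gives a moment of order $p$ in every SE.

2. *Necessity.* For controlled random walks, Theorem 2 shows that a light-tailed SE exists if and only if our drift and moment conditions hold.

3. *Approximation.* Theorem 3 gives the AME property in this generality, including when the primitives vary with the number of players. This proves AJW's conjecture on oblivious equilibria. It also proves their conjecture on entry and exit when the pool of potential firms is fixed.

4. *Market structure.* Proposition 1 decides existence in the quality ladder for every returns exponent $\theta$, where AJW treat $\theta<1$. Proposition 2 establishes fragmentation and concentration for exact MPE. Proposition 3 shows that AJW's bound on spillovers is unnecessary.

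Section 2 reviews earlier work and Section 3 defines the model. Section 4 presents the examples. Sections 5 and 6 state the general theorems, and Section 7 proves the results on the examples. Section 8 lists what remains open. The appendices prove the theorems.

## 2. Related Work

The closest paper is AJW, whose coupling argument we adapt in Lemma 2. Light and Weintraub (2022) prove existence on general compact state spaces and give conditions for uniqueness. Więcek (2023) allows several populations, and Light (2025) studies computation. Saldi, Başar, and Raginsky (2018) allow noncompact states, but their equilibria are flows of distributions and need not be stationary. Carmona, Tangpi, and Zhang (2024) study invariant equilibria in continuous time.

The AME property and the light-tail condition are due to Weintraub, Benkard, and Van Roy (2008, 2011), who impose the latter on equilibrium outcomes. Yardim, Goldman, and He (2024) give approximation rates for finite state spaces. We do not study rates.

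Lacker (2020) and Cirant, Jackson, and Redaelli (2025) study limits of exact closed-loop equilibria over finite horizons. The first half of Proposition 2 combines Lacker's averaging of likelihood ratios with the monotonicity argument of Lasry and Lions (2007). Fudenberg, Levine, and Pesendorfer (1998) explain why noise makes individual players negligible. For dominance in duopoly, see Budd, Harris, and Vickers (1993).

Several other tools are borrowed. The fixed point over state-action distributions follows Jovanovic and Rosenthal (1988). The payoff adjustment (1) is the reward shaping of Ng, Harada, and Russell (1999). Our tail bound has the Pollaczek–Khinchine form, and the loss of one moment is familiar from queues (Kiefer and Wolfowitz 1956). The critical market size in Proposition 1 parallels the critical density of a zero-range process (Evans and Hanney 2005).

## 3. Preliminaries and Definitions

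### 3.1 Stochastic Game Model

*States and actions.* There are $m$ players and dates $t=0,1,\dots$. Each player has a state in $\mathcal X\subseteq\mathbb Z^d$ and chooses actions from a compact metric space $\mathcal A$. We write $|x|$ for the sup norm and $\le_{st}$ for first-order stochastic dominance.

*Population states.* Let $\mathfrak F$ be the set of distributions on $\mathcal X$. Fix $p>0$ and put
$$\|f\|=\sum_x(1+|x|)^p|f(x)|,\qquad \mathfrak F_p=\{f\in\mathfrak F:\|f\|<\infty\}.$$
Members of $\mathfrak F_p$ are *light-tailed*. This norm gives the same topology on $\mathfrak F_p$ as AJW's.

*Payoffs.* A player whose opponents have empirical distribution $f$ earns $\pi(x,a,f)$. The discount factor is $\beta\in(0,1)$.

*Transitions.* Given the current states and actions, players move independently according to
$$\mathbf P(\cdot\mid x,a,f)=e(a)\mathbf 1_0+(1-e(a))\,\mathbf P^0(\cdot\mid x,a,f).$$
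Here $\mathbf 1_0$ is the point mass at state $0$ and $e(a)$ is an exit probability. State $0$ may represent inactivity, with entry costs and scrap values included in $\pi$. AJW have $e\equiv0$.

### 3.2 Equilibrium

An *MPE* is a profile of maps from state profiles to actions, each of which is a best response from every state profile. We do not require symmetry.

An *oblivious strategy* $\mu$ assigns a distribution on $\mathcal A$ to each individual state. A pair $(\mu,f)$ is an *SE* if, with the population state held at $f$, the strategy $\mu$ is optimal from every state and leaves $f$ invariant. Under AJW's convexity conditions, either the optimal action is unique or each mixture is itself an action. The two definitions of SE then agree.

### 3.3 Approximation

Let $(\mu,f)$ be a light-tailed SE. Suppose a player starts at $x$, and his $m-1$ opponents start with empirical distribution $g$ and use $\mu$. Let $\Gamma_m(x,g)$ be the most he can gain by replacing $\mu$ with a history-dependent strategy.

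The SE has the *AME property* if $\Gamma_m(x,g_m)\to0$ for every $x$ whenever $\|g_m-f\|\to0$. Independent samples from $f$ satisfy the last condition almost surely, by the strong law and Scheffé's lemma. Our property therefore implies AJW's.

## 4. Preview of Results and Motivating Examples

### 4.1 Dynamic Oligopoly Models

We use AJW's version of the quality ladder of Pakes and McGuire (1994).

*Transition dynamics.* Quality $x\in\mathbb Z_+$ moves to $(x+I-I')^+$, where $I$ and $I'$ are independent Bernoulli variables with means $q$ and $\delta$. An investment $a$ gives $q=a/(1+a)$ and costs $ha$, with $h>0$. Equivalently, the firm chooses $q\in[q_0,q_1]$ at cost $C(q)=hq/(1-q)$. We assume $0\le q_0<\delta<q_1<1$, so that both growth and decline are feasible. AJW have $q_0=0$.

*Payoffs.* Let $w$ be strictly increasing and of polynomial growth, with $w(0)=1$. For a market size $c>0$,
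$$\pi(x,q,f)=\frac{c\,w(x)}{S(f)}-C(q),\qquad S(f)=\sum_yw(y)f(y),$$
where $c/\infty=0$. We call $u=c/S(f)$ the *price*. AJW take $w(x)=(1+x)^\theta$.

Write $\Delta w(x)=w(x+1)-w(x)$. For convex $w$, put
$$\lambda=\lim_{x\to\infty}\Delta w(x)\in(0,\infty],\qquad u^*=\frac{(1-\beta)C'(\delta)}{\beta\lambda}.$$
If $q_0=0$, let $u_0$ be the largest constant price at which a firm in state $0$ optimally invests nothing. If $q_0>0$, put $u_0=0$.

**Proposition 1.** *If $\Delta w\to0$, then for every $c$ an SE exists, and all SE have geometric tails and the AME property.*

*Suppose instead that $w$ is convex, with $\sum_x(\lambda-\Delta w(x))^2<\infty$ if $\lambda<\infty$. Then there is $c^*\in[0,\infty]$ such that an SE exists if and only if $c\le c^*$. It is unique and has the AME property. Moreover:*

1. *If $u^*\le u_0$, and in particular if $\lambda=\infty$, then $c^*=u_0$ and the SE has $f=\mathbf 1_0$.*
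2. *If $u_0<u^*$, then $c^*=\infty$ if and only if*
$$\sum_x x\exp\Big(\frac{w(x)-\lambda x}{2\delta\lambda}\Big)=\infty .$$

*For $w(x)=1+x$, case 2 holds if $q_0>0$ or $\beta<\delta$. Case 1 holds if $q_0=0$ and $\beta$ is close enough to $1$.*

*Discussion.* Thus $\theta>1$ permits no SE with investment, while at $\theta=1$ the answer can depend on patience. Increasing returns alone do not destroy existence. Take $q_0>0$ and the strictly convex function $w(x)=1+x-k\log(1+x/k)$. An SE exists for every market size exactly when $k\le4\delta$.

The next result concerns exact equilibria of the $m$-firm game of Section 3. Firm $i$ has market share $w(x_i)/\sum_jw(x_j)$.

**Proposition 2.** *Let $w(x)=(1+x)^\theta$, $q_0>0$, and $m\ge2$.*

1. *Let $0<\theta<1$. There is $\eta>0$ such that for each $B$ there is $B'$ with the following property. For all large $m$, every MPE started with $\max_ix_{i,0}\le B\log m$ satisfies*
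$$\Pr\big(\max_ix_{i,t}>B'\log m\big)\le 1/m\qquad\text{for all }t\le\exp(m^\eta).$$
*Outside this event every share is $O((\log m)^\theta/m)$. Also, for each fixed $m$, every MPE has $\sup_t\mathbb E\max_ix_{i,t}<\infty$.*

2. *Let $\theta>1$. In every MPE and from every initial profile, almost surely some firm has $x_{i,t}/t\to q_1-\delta$ and market share tending to $1$.*

### 4.2 Dynamic Oligopoly Models with Positive Spillovers

Keep $w(x)=(1+x)^\theta$ with $0<\theta<1$, and let investment range over $[a_0,a_1]$. The success probability is now $q(a+\gamma s)$, where $q(y)=y/(1+y)$ and
$$s=\sum_{y>x}\zeta(y)f(y),\qquad 0\le\zeta\le\bar\zeta .$$
AJW take $a_0=0$ and require $\gamma\bar\zeta<\delta/(1-\delta)$. They suggest that stronger spillovers may produce concentration.

**Proposition 3.** *If $a_0=0$, then for every $\gamma\ge0$ an SE exists, and every SE has geometric tails and the AME property. If $a_0>0$, the same holds provided $\int_0^1q(a_0+\gamma\bar\zeta y)\,dy<\delta$.*

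## 5. Theory: Existence

### 5.1 Continuity

**Assumption 1.** There are constants $n\ge1$ and $C_0$, and a random variable $Z\in\mathbb Z_+$ with $\mathbb EZ^n<\infty$, such that:

1. Under $\mathbf P^0(\cdot\mid x,a,f)$, the next state satisfies $|x'-x|\le_{st}Z$.
2. $|\pi(x,a,f)|\le C_0(1+|x|)^n$.
3. For all $x$ and $y$, both $\pi(x,a,f)$ and $\mathbf P(y\mid x,a,f)$ are continuous in $a$ for each $f\in\mathfrak F$, and jointly continuous on $\mathcal A\times\mathfrak F_p$.

### 5.2 Returns and Drift

For the rest of this section, $\mathcal X=\mathbb Z_+^d$. Let $v(x,a,f)$ be the mean of $x'-x$ under $\mathbf P$. Given a bounded map $\lambda:\mathfrak F\to\mathbb R^d$, define the *adjusted payoff*
$$\tilde\pi(x,a,f)=\pi(x,a,f)-\lambda(f)\cdot x+\frac{\beta}{1-\beta}\,\lambda(f)\cdot v(x,a,f).\tag{1}$$
The vector $\lambda(f)$ represents the limiting marginal return. For decreasing returns, take $\lambda=0$.

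**Assumption 2.** For some such $\lambda$, the inequality
$$\limsup_{|x|\to\infty}\ \sup_{a,f}\ [\tilde\pi(x+z,a,f)-\tilde\pi(x,a,f)]\le0\qquad(x,\ x+z\in\mathcal X)$$
holds in one of two forms:

(a) for every $z\in\mathbb Z^d$; or

(b) for every $z\in\mathbb Z_+^d$, with $\mathbf P^0$ stochastically nondecreasing in $x$.

Say that $a'$ is *comparable* to $a$ at $(x,f)$ if $e(a')=e(a)$. In case (b), require also that $\mathbf P^0(\cdot\mid x,a',f)\le_{st}\mathbf P^0(\cdot\mid x,a,f)$. The *nearly myopic* actions are
$$\mathcal A_\kappa(x,f)=\{a:\ \tilde\pi(x,a',f)<\tilde\pi(x,a,f)+\kappa\text{ for all }a'\text{ comparable to }a\}.$$

**Assumption 3.** There are $\kappa,\epsilon>0$ and integers $M,K\ge1$ such that, for all $f\in\mathfrak F$, all coordinates $\ell$, and all $k\ge K$,
$$\sum_{x:\,x_\ell\ge k}f(x)\,[b_\ell(x,f)+\epsilon]\le0,$$
where
$$b_\ell(x,f)=\sup_{a\in\mathcal A_\kappa(x,f)}\sum_y\max(y_\ell-x_\ell,-M)\,\mathbf P(y\mid x,a,f).$$

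In words, the firms above any high level shrink on average when they act nearly myopically. Individual firms in that group may have positive drift.

### 5.3 Existence and Light Tails

Put $G(j)=\mathbb E(Z+M-j)^+$ and $\rho=G(0)/(G(0)+\epsilon)$. Let $N,Y_1,Y_2,\dots$ be independent, with
$$\Pr(N=j)=(1-\rho)\rho^j,\qquad \Pr(Y_i\ge j)=G(j)/G(0),\qquad j=0,1,\dots$$

**Theorem 1.** *Suppose Assumptions 1–3 hold. There is $K_0$ such that every SE satisfies*
$$f\{x:x_\ell\ge k\}\le\Pr(K_0+Y_1+\dots+Y_N\ge k)\qquad\text{for all }\ell,k.\tag{2}$$
*If $\mathbb EZ^{p+1}<\infty$, then an SE exists, and the SE population states form a compact subset of $\mathfrak F_p$. If $Z$ has an exponential moment, the right side of (2) decays geometrically.*

AJW's hypotheses imply ours with $e=0$, $\lambda=0$, and $Z$ constant. Their Assumptions 4.1–4.3 give Assumption 2(b), and make $a'$ comparable to $a$ whenever $a'\le a$. For small $\kappa$, their 4.5(a) then confines $\mathcal A_\kappa$ to a small neighborhood of their set $\mathcal A'$. Their 4.4 and 4.5(b) give $b_\ell(x,f)\le-\epsilon$ whenever $x_\ell$ is large. Even in their setting, (2) strengthens their polynomial moment bounds to a uniform geometric tail.

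### 5.4 Necessity

Call a game a *controlled random walk* if it has the following structure.

- The next state is $(x+\xi)^+$, taken coordinatewise, with $\xi\sim\mathbf Q(\cdot\mid a)$.
- Each $\mathbf Q(z\mid\cdot)$ is continuous, and for some $L$ we have $\mathbf Q(z\mid a)\le L\,\mathbf Q(z\mid a')$ for all $z,a,a'$.
- The increment has finite mean $v(a)$. Each coordinate is at least $-M$ and is positive with positive probability.
- The payoff is $r(x,f)-C(a)$. Here $C$ is continuous, and each $r(x,\cdot)$ is bounded on $\mathfrak F$ and continuous on $\mathfrak F_p$.
- For each $z$, $r(x+z,f)-r(x,f)\to\lambda\cdot z$ as $|x|\to\infty$, uniformly in $f$. Either $d=1$ or $\lambda=0$.

**Theorem 2.** *In a controlled random walk, suppose that $\frac{\beta}{1-\beta}\lambda\cdot v(a)-C(a)$ has a unique maximizer $a^*$, and that no coordinate of $v(a^*)$ is zero. An SE with $f\in\mathfrak F_p$ exists if and only if*
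$$v_\ell(a^*)<0\ \text{ for every }\ell\qquad\text{and}\qquad\sum_z|z|^{p+1}\mathbf Q(z\mid a^*)<\infty .$$

In particular, the exponent $p+1$ in Theorem 1 is optimal.

The order requirement on comparable actions in case (b) cannot be removed either. Let $\mathcal X=\mathbb Z_+$, $\mathcal A=\{0,1\}$, and $\pi=-\lfloor x/2\rfloor-\beta a/32$. Action $0$ moves the state up with probability $1/8$ and, if $x>0$, down with probability $1/4$. Action $1$ moves it up with probability $1/16$ and never down. Marginal payoffs are nonpositive, and the myopic action has negative drift.

The value at $x$ is $-\lfloor x/2\rfloor/(1-\beta)+O(\beta)$, uniformly in $x$. At an odd state, action $1$ therefore beats action $0$ by $\beta/32+O(\beta^2)$. For small $\beta$, an optimizing player never descends from an odd state. Every state is transient, so no SE exists.

## 6. Theory: Approximation

We allow the primitives $(\pi_m,\mathbf P_m)$ to depend on $m$. An SE for the $m$-th primitives is an *oblivious equilibrium* of the $m$-player game. Call the sequence *equicontinuous* if, for all $x$ and $y$ and whenever $g\to f$ in $\mathfrak F_p$,
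$$\sup_{m,a}\Big(|\pi_m(x,a,g)-\pi_m(x,a,f)|+|\mathbf P_m(y\mid x,a,g)-\mathbf P_m(y\mid x,a,f)|\Big)\to0.$$
A constant sequence satisfying Assumption 1 is equicontinuous.

**Theorem 3.** *Let $\mathcal X\subseteq\mathbb Z^d$. Suppose an equicontinuous sequence satisfies Assumption 1 with common $n$, $C_0$, and $Z$, and that $\mathbb EZ^p<\infty$. Let $(\mu_m,f_m)$ be oblivious equilibria whose population states lie in a compact subset of $\mathfrak F_p$. Then $\Gamma_m(x,g_m)\to0$ for every $x$ whenever $\|g_m-f_m\|\to0$. If the opponents' states are sampled independently from $f_m$, then $\mathbb E\,\Gamma_m(x,g_m)\to0$.*

**Corollary 1.** *Let $\mathcal X=\mathbb Z_+^d$. Under Assumptions 1–3 and $\mathbb EZ^{p+1}<\infty$, an SE exists, and every SE is light-tailed and has the AME property.*

*Suppose these hypotheses hold uniformly along an equicontinuous sequence: the constants, $Z$, and the bound on $\lambda$ are common, and the supremum in Assumption 2 also ranges over $m$. Then oblivious equilibria exist, obey one common bound (2), and satisfy the conclusions of Theorem 3.*

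The second part is the statement conjectured in Section 8 and Appendix B of AJW.

## 7. Examples Revisited

### 7.1 Dynamic Oligopoly: Proof of Proposition 1

Suppose $\Delta w\to0$. Since $u\le c$, Assumptions 1 and 2(a) hold with $p=1$ and $\lambda=0$. For small $\kappa$, nearly myopic actions are close to $q_0<\delta$, which gives Assumption 3. Theorem 1 and Corollary 1 apply.

*The firm's problem.* Now let $w$ be convex, and let $V$ be the value function at a constant price $u$. Put $D=\Delta V$, $D(-1)=0$, and
$$B(x)=\beta[\delta D(x-1)+(1-\delta)D(x)],\qquad H(b)=\max_{q\in[q_0,q_1]}\{qb-C(q)\}.$$
The unique optimal action is $q_u(x)=H'(B(x))$, which is continuous in $u$. Differencing the Bellman equation gives
$$D(x)=u\Delta w(x)+B(x)-H(B(x))+H(B(x+1)).\tag{3}$$
Both $H(b)$ and $b-H(b)$ are nondecreasing. Value iteration from zero therefore shows that $D$ is nonnegative and nondecreasing in $x$ and $u$. Hence $q_u(x)$ is nondecreasing in $x$ and $u$. Since $D(0)\ge u\Delta w(0)$, the price $u_0$ is finite.

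Write $H(B(x+1))-H(B(x))=\bar q(x)[B(x+1)-B(x)]$, with $\bar q(x)\in[q_u(x),q_u(x+1)]$. Let $\xi_t$ be the chain with increments $I-I'$ and success probability $\bar q$, stopped at the time $\tau$ when it hits $-1$. Since $D$ grows polynomially, iterating (3) gives
$$D(x)=u\,\mathbb E_x\sum_{t<\tau}\beta^t\Delta w(\xi_t).\tag{4}$$
For $u>0$ it follows that $B(x)\to\beta u\lambda/(1-\beta)$. So $\lim_xq_u(x)-\delta$ has the sign of $u-u^*$.

*Invariant distributions.* State $0$ is reachable from every state. By detailed balance, an invariant distribution must be proportional to
$$\phi_u(x)=\prod_{y<x}\frac{(1-\delta)\,q_u(y)}{\delta\,(1-q_u(y+1))}.$$
When $\phi_u$ is summable, let $S_u$ be the mean of $w$ under this distribution. Each factor is nondecreasing in $u$, so $S_u$ is nondecreasing. Since $S_0<\infty$, no SE has price zero. Thus SE correspond to solutions of $uS_u=c$, and there is at most one.

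If $u>\max(u_0,u^*)$, then $\phi_u$ is not summable. If $0<u\le u_0$, the invariant distribution is $\mathbf 1_0$. This proves case 1.

In case 2, $\phi_u$ decays geometrically for $u<u^*$. By dominated convergence, $S_u$ is continuous there. As $u\uparrow u^*$, we have $\phi_u\uparrow\phi_{u^*}$. If $\sum w\phi_{u^*}<\infty$, then $c^*=u^*S_{u^*}$ is finite and attained.

If $\sum w\phi_{u^*}=\infty$, then $S_u\to\infty$, so $c^*=\infty$. This is immediate when $\sum\phi_{u^*}<\infty$. Otherwise it holds because the mass of each finite set tends to zero.

*The critical series.* Let $u=u^*>u_0$. Put $\varepsilon(x)=1-\Delta w(x)/\lambda$ for $x\ge0$ and $\varepsilon(x)=1$ for $x<0$. This function is nonincreasing. Write $\approx$ for equality up to an absolutely summable sequence in $x$. We have
$$|\varepsilon(\xi_t)-\varepsilon(x)|\le\varepsilon(x-t)-\varepsilon(x+t),$$
and the right side sums over $x\ge0$ to at most $2t$. So (4) gives $B(x)\approx C'(\delta)(1-\varepsilon(x))$.

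For large $x$, the first-order condition is $h/(1-q_u(x))^2=B(x)$. Using $\sum_{x\ge0}\varepsilon(x)^2<\infty$, we get
$$\log\frac{1-q_u(x)}{1-\delta}\approx\frac{\varepsilon(x)}2,\qquad \log\frac{q_u(x)}\delta\approx-\frac{(1-\delta)\varepsilon(x)}{2\delta}.$$
Thus $\log[\phi_u(x+1)/\phi_u(x)]\approx-\varepsilon(x)/(2\delta)$. Summing,
$$\log\phi_{u^*}(x)=\frac{w(x)-\lambda x}{2\delta\lambda}+O(1),$$
which proves case 2. Every SE found equals $\mathbf 1_0$, or has $\lambda<\infty$ and lies in $\mathfrak F_1$. Theorem 3 gives the AME property.

*Linear returns.* If $q_0>0$, then $u_0=0<u^*$. If $q_0=0$, then (4) at $u^*$ gives $B(0)=h(1-\mathbb E_0\beta^\tau)/(1-\delta)$. Since $C'(0)=h$, case 2 holds exactly when $\mathbb E_0\beta^\tau<\delta$. This is true for $\beta<\delta$.

On the other hand, $\bar q\le\delta$ at $u^*$. So $\tau$ is dominated by the hitting time of a symmetric lazy walk, which is almost surely finite. Hence $\mathbb E_0\beta^\tau\to1$ as $\beta\to1$. ∎

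### 7.2 Exact Equilibria: Proof of Proposition 2

MPE exist in this model. The map from action and value functions to the unique one-step best replies and their values is continuous in the product topology. It preserves a product of compact intervals, so the Schauder–Tychonoff theorem applies.

Because $q_0>0$, the set of possible moves does not depend on the action. Choose $L$ so that every possible move has probability at least $1/L$. Choose $z>1$ with $\varrho:=\mathbb Ez^{I-I'}<1$ under $q_0$. Let $u_{i,t}\le c$ be the price facing firm $i$.

**Step 1: prices are nearly deterministic.** Let $\theta<1$. Choose $\nu\in(0,1]$ with $\beta L^\nu<1$, and put $y=m^{\nu/9}$. Start any MPE from a profile with all $x_i\le y$. Constants in $O(\cdot)$ do not depend on $m$, the profile, or the MPE.

Put $S_t=m^{-1}\sum_iw(x_{i,t})$, $u_t=c/S_t$, and $\bar u_t=\mathbb Eu_t$. We have $1\le w(x_{i,t})\le1+y+t$, and so $|u_{i,t}-u_t|\le c(1+y+t)/m$. Replacing $u_{i,t}$ by $u_t$ therefore changes any discounted payoff by $O(y^2/m)$.

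Let $\sigma$ be an optimal policy for a single firm facing the deterministic prices $\bar u_t$. It depends only on the date and the firm's own state. Let $\bar J$ be its value, averaged over the $m$ initial states.

Fix $t$. Let $\Lambda_{i,s}\le L^s$ be the likelihood ratio of the first $s$ transitions when firm $i$ alone switches to $\sigma$. Put $N_i=\Lambda_{i,t}w(x_{i,t})$. The deviator's expected revenue at price $u_t$ is $\mathbb E[N_iu_t]$.

Conditional on the history through date $s\le t$, the mean of $N_i$ is $\Lambda_{i,s}\psi_s(x_{i,s})$, where $\psi_s(x)=\mathbb E^\sigma[w(x_t)\mid x_s=x]$. Given that history, the next increment of this martingale depends only on firm $i$'s move. Moves are conditionally independent, so the $N_i$ are uncorrelated.

Their average $\bar N$ is nonnegative. Its mean is at most $1+y+t$, and its standard deviation is at most $L^t(1+y+t)/\sqrt m$. Hence
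$$|\operatorname{Cov}(\bar N,u_t)|\le c(1+y+t)\min(1,L^t/\sqrt m)\le c(1+y+t)L^{\nu t}m^{-\nu/2}.$$
A deviator has the same expected costs as in the single-firm problem. So the average deviation payoff is at least $\bar J-O(y^2m^{-\nu/2})$.

Each firm's equilibrium behavior is also a feasible randomized policy against $\bar u_t$. So the average equilibrium payoff is at most
$$\bar J+\sum_t\beta^t\operatorname{Cov}(u_t,S_t)+O(y^2/m).$$
For $u,u'\in(0,c]$ we have $(u-u')(c/u-c/u')\le-(u-u')^2/c$. Thus $\operatorname{Cov}(u_t,S_t)\le-\operatorname{Var}(u_t)/c$. No deviation is profitable, so $\sum_t\beta^t\operatorname{Var}(u_t)=O(y^2m^{-\nu/2})$. By Cauchy–Schwarz,
$$\sum_t\beta^t\,\mathbb E|u_t-\bar u_t|=O(ym^{-\nu/4}).\tag{5}$$

**Step 2: large firms choose $q_0$.** In the same profile, let $x_i\ge K$. Consider any law of play whose density with respect to the equilibrium law is at most $L^{T+1}$. By (5), firm $i$'s expected discounted revenue from date $1$ onward differs from $\sum_{t\ge1}\beta^t\bar u_tw(x_i)$ by at most
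$$\mathcal E=O(L^{T+1}m^{-\nu/36})+c\sup_{x\ge K}\sum_t\beta^t\max_{|x'-x|\le t}|w(x')-w(x)|.$$
The second term tends to zero as $K\to\infty$.

Let $J(k)$ be the firm's expected discounted payoff from date $1$ onward, given $x_{i,1}=k$. It does not depend on the firm's action at date $0$. Conditioning on $k$ has density at most $L$. Playing $q_0$ for the next $T$ dates, and then returning to equilibrium play, multiplies the density by at most $L^T$.

That deviation bounds $J(k)$ from below, and $C\ge C(q_0)$ bounds it from above. Together they give
$$\max_kJ(k)-\min_kJ(k)\le2\mathcal E+\beta^TC(q_1)/(1-\beta).$$
Choose $T$ and $K$ so that the right side is below $h$ for all large $m$. Raising $q$ changes the law of $k$ by no more than the increase, in total variation, while $C'\ge h$. So firm $i$ chooses $q_0$.

**Step 3: the tail bound.** Let $\tau$ be the first date at which some state exceeds $y$. By Step 2,
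$$\mathbb E[z^{x_{i,t+1}};\tau\ge t+1]\le\varrho\,\mathbb E[z^{x_{i,t}};\tau\ge t]+z^K .$$
For large $m$, these expectations are therefore at most $m^{B_1}$, with $B_1=B\log z+1$. A union bound gives
$$\Pr(\max_ix_{i,t}>k)\le m^{B_1+1}\big(z^{-k}+(t+1)z^{-y}\big).$$
This proves the first claim of part 1, with $\eta=\nu/10$.

**Step 4: followers.** From now on, fix $m$ and allow any $\theta>0$. We claim that for some $R$, firm $i$ chooses $q_0$ whenever its highest rival has a state $y\ge\max(R,x_i/2)$.

Over any fixed number of dates, the firm's revenue changes by $o(1)$ as $y\to\infty$, whatever is played. After $t$ dates its revenue is at most $c(m-1)2^\theta(1+t)^{2\theta}$. By dominated convergence, its discounted revenue from all successor profiles is constant up to $o(1)$. The firm can always choose the cheapest action, so the same is true of its continuation value. Since $C'\ge h$, the claim follows.

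**Step 5: a distant leader.** Suppose $x_i=y$ is large and all rivals are below $y/2$. By Step 4, from any successor profile the rivals choose $q_0$ for $\lfloor y/8\rfloor$ dates, whatever firm $i$ does. Later payoffs contribute $o(1)$. Up to this error, firm $i$ solves a control problem with exogenous prices.

Run two copies of that problem from adjacent states $k$ and $k+1$, with the same actions and shocks. The difference in value lies between
$$u\,\Delta w(k)-o(1)\qquad\text{and}\qquad\frac c{1-\beta}\sup_{x\ge y/2}\Delta w(x)+o(1),$$
where $u$ is the initial price.

If $\theta<1$, the difference tends to zero, so the leader chooses $q_0$. With Step 4, every sufficiently large firm then chooses $q_0$. Hence $\sup_t\mathbb Ez^{x_{i,t}}<\infty$, which completes part 1.

If $\theta>1$, fix $0<\chi<1-1/\theta$. When all rivals are below $y^\chi$, we have $u\ge c(2+y^\chi)^{-\theta}$, and the lower bound tends to infinity. The leader then chooses $q_1$.

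**Step 6: monopoly.** Let $\theta>1$ and $\Psi=\min_i\sum_{j\ne i}z^{x_j}$. By Step 4, $\mathbb E[\Psi_{t+1}\mid\text{history}]\le\varrho\Psi_t+mz^R$. So the chain almost surely enters a fixed set on which the second-highest state is bounded. For any $y_0$, it has probability bounded below of moving from that set to a profile with one firm above $y_0$ and all others at $0$.

From such a profile, consider independent walks in which the leader uses $q_1$ and the others use $q_0$. Put $l_t=(y_0+(q_1-\delta)t)/2$. For large $y_0$, with probability at least $1/2$, the leader stays above $l_t$ and all rivals stay below $l_t^\chi$ forever. This follows from the strong law for the leader and from uniform geometric tails for the rivals. On this event, Steps 4 and 5 show that equilibrium play coincides with these walks.

The event in part 2 thus has probability bounded below, uniformly over initial profiles. It is invariant under time shifts, so Lévy's zero-one law gives it probability one. ∎

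### 7.3 Spillovers: Proof of Proposition 3

Assumptions 1 and 2(a) hold with $p=1$ and $\lambda=0$.

Let $a_0=0$. For $|x'-x|\le1$, the value at $x'$ is $uw(x)/(1-\beta)+o(1)$ as $x\to\infty$, uniformly in $f$. The upper bound ignores costs, and the lower bound comes from never investing. An investment $a$ costs $ha$ and raises the success probability by at most $a$. So for some $R$, optimal investment is zero at all $x\ge R$ and for all $f$.

Apply Lemma 4 with this $R$. A firm at $R$ invests nothing and has no higher rival, so it cannot move up. The truncation never binds, and we obtain an SE.

In any SE, the spillover tends to zero as $x\to\infty$. The drift therefore tends to $-\delta$. Lemma 3, with a threshold depending on the SE, gives a geometric tail. Theorem 3 gives the AME property.

Now let $a_0>0$, and write $T(k)=f\{x\ge k\}$. Since $q$ is increasing,
$$\sum_{x\ge k}f(x)\,q\big(a+\gamma\bar\zeta T(x+1)\big)\le\int_0^{T(k)}q(a+\gamma\bar\zeta y)\,dy\le T(k)\int_0^1q(a+\gamma\bar\zeta y)\,dy.$$
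Taking $a=a_0+\kappa/h$ with $\kappa$ small verifies Assumption 3. Theorem 1 and Corollary 1 apply. ∎

## 8. Conclusions

Existence, light tails, and approximation follow from three ingredients besides continuity: control of marginal returns, negative average drift among large firms, and one additional moment. We close with the limits of these results.

1. *Zero drift.* Theorem 2 excludes this case. Proposition 1 shows that lower-order terms can decide it.
2. *Fragmentation at all dates.* We have not proved the logarithmic bound of Proposition 2 beyond date $\exp(m^\eta)$.
3. *Other finite games.* Proposition 2 needs a positive investment floor. Like AJW's main model, it uses the limiting payoff function in the finite game, so a leader's revenue is not capped by market size. We have not treated the capped case.

## References

Adlakha, S., R. Johari, G. Y. Weintraub. 2015. Equilibria of dynamic games with many players: Existence, approximation, and market structure. *J. Econom. Theory* 156. Numbering follows arXiv:1011.5537.

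Budd, C., C. Harris, J. Vickers. 1993. A model of the evolution of duopoly. *Rev. Econom. Stud.* 60.

Carmona, R., L. Tangpi, K. Zhang. 2024. A probabilistic approach to discounted infinite horizon and invariant mean field games. arXiv:2407.03642.

Cirant, M., J. Jackson, D. F. Redaelli. 2025. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526.

Evans, M. R., T. Hanney. 2005. Nonequilibrium statistical mechanics of the zero-range process and related models. *J. Phys. A* 38.

Fudenberg, D., D. Levine, W. Pesendorfer. 1998. When are nonanonymous players negligible? *J. Econom. Theory* 79.

Hopenhayn, H. 1992. Entry, exit, and firm dynamics in long run equilibrium. *Econometrica* 60.

Jovanovic, B., R. Rosenthal. 1988. Anonymous sequential games. *J. Math. Econom.* 17.

Kiefer, J., J. Wolfowitz. 1956. On the characteristics of the general queueing process, with applications to random walk. *Ann. Math. Statist.* 27.

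Lacker, D. 2020. On the convergence of closed-loop Nash equilibria to the mean field game limit. *Ann. Appl. Probab.* 30.

Lasry, J.-M., P.-L. Lions. 2007. Mean field games. *Japanese J. Math.* 2.

Light, B. 2025. Computing and learning stationary mean field equilibria with low-dimensional interactions. arXiv:2502.12024.

Light, B., G. Y. Weintraub. 2022. Mean field equilibrium: Uniqueness, existence, and comparative statics. *Oper. Res.* 70.

Ng, A., D. Harada, S. Russell. 1999. Policy invariance under reward transformations. *Proc. ICML*.

Pakes, A., P. McGuire. 1994. Computing Markov-perfect Nash equilibria. *RAND J. Econom.* 25.

Saldi, N., T. Başar, M. Raginsky. 2018. Markov–Nash equilibria in mean-field games with discounted cost. *SIAM J. Control Optim.* 56.

Weintraub, G. Y., C. L. Benkard, B. Van Roy. 2008. Markov perfect industry dynamics with many firms. *Econometrica* 76.

Weintraub, G. Y., C. L. Benkard, B. Van Roy. 2011. Industry dynamics: Foundations for models with an infinite number of firms. *J. Econom. Theory* 146.

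Więcek, P. 2023. Multiple-population discrete-time mean field games with discounted and total payoffs. arXiv:2304.02998.

Yardim, B., A. Goldman, N. He. 2024. When is mean-field reinforcement learning tractable and relevant? arXiv:2402.05757.

## Appendix A. Preliminary Lemmas

Let $\Sigma_t$ be a sum of $t$ independent copies of $Z$. Under any actions and population states, a player starting at $x$ satisfies
$$|X_t|\le_{st}|x|+\Sigma_t.\tag{6}$$
Let $V(x\mid f)$ be the optimal value when the population state is held at $f$. Put
$$W(x,a\mid f)=\pi(x,a,f)+\beta\sum_y\mathbf P(y\mid x,a,f)V(y\mid f).$$

**Lemma 1.** *Under Assumption 1, $|V(x\mid f)|\le C_1(1+|x|)^n$ for a constant $C_1$, and $V=\max_aW$. The function $W(x,\cdot\mid\cdot)$ is continuous in $a$, and jointly continuous on $\mathcal A\times\mathfrak F_p$. An oblivious strategy is optimal if and only if it uses only maximizers of $W$.*

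*Proof.* By (6), the expected absolute payoff at date $t$ is $O((1+|x|)^n(1+t)^n)$. So the finite-horizon values converge to $V$ in the sup norm weighted by $(1+|x|)^n$, uniformly in $f$. For fixed $x$, the sums over $y$ converge uniformly in $(a,f)$, because $\mathbb EZ^n<\infty$. Continuity follows by induction on the horizon and passage to the limit. The Bellman equation passes to the limit too, and iterating it gives the last claim. ∎

**Lemma 2.** *Under Assumptions 1 and 2, for each $\kappa>0$ there is $K_\kappa$ such that every optimal action at $(x,f)$ with $|x|\ge K_\kappa$ lies in $\mathcal A_\kappa(x,f)$.*

*Proof.* Under any policy, $\mathbb EX_t=x+\sum_{s<t}\mathbb Ev(X_s,a_s,f)$. Hence the expected discounted sums of $\pi$ and $\tilde\pi$ differ by $\lambda(f)\cdot x/(1-\beta)$, whatever the policy.

Suppose $a$ is optimal and a comparable $a'$ improves $\tilde\pi$ by at least $\kappa$. Start two players at $x$. The first uses $a$ and then an optimal pure strategy, producing states $X_t$ and actions $a_t$. The second uses $a'$ and then the same actions $a_t$, producing states $\hat X_t$.

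Their exit probabilities agree, so we can make them exit together and coincide afterward. In case (b) we can also keep $\hat X_t\le X_t$. This uses Strassen's theorem that stochastically ordered laws have an ordered coupling. The second player earns at most $V(x\mid f)$, so
$$\kappa\le\sum_{t\ge1}\beta^t\,\mathbb E\Delta_t,\qquad\Delta_t=\tilde\pi(X_t,a_t,f)-\tilde\pi(\hat X_t,a_t,f).$$

Assumption 2 and the growth bound give a uniform upper bound on the increase of $\tilde\pi$ along a unit step, or along an upward unit step in case (b). Thus $\Delta_t\le L|X_t-\hat X_t|$ for a constant $L$. Moreover, if both states are within distance $r$ of $x$, then $\Delta_t\le\eta_r(x)$. Here $\eta_r(x)\ge0$ does not depend on $f$ and tends to zero as $|x|\to\infty$.

Let $D_t=\max(|X_t-x|,|\hat X_t-x|)$ before exit, and $D_t=0$ afterward. Then $\Pr(D_t\ge k)\le2\Pr(\Sigma_t\ge k)$. Therefore
$$\kappa\le\frac{\eta_r(x)}{1-\beta}+4L\sum_{t\ge1}\beta^t\,\mathbb E[\Sigma_t;\Sigma_t>r].$$
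Choose $r$ to make the second term less than $\kappa/2$. For large $|x|$ this is a contradiction. ∎

**Lemma 3.** *Let $X$ and $X'$ take values in $\mathbb Z_+$, with $X\le_{st}X'$. Suppose that $X'-X\le_{st}Z$ conditionally on $X$, and that*
$$\mathbb E[\max(X'-X,-M);X\ge k]\le-\epsilon\Pr(X\ge k)\qquad\text{for all }k\ge K_0.$$
*Then $X\le_{st}K_0+Y_1+\dots+Y_N$.*

*Proof.* Fix $k\ge K_0$ and put $U(x)=(x-k+M)^+$. For each $j$, the variable $U(X')\wedge j-U(X)\wedge j$ has nonnegative mean. It is bounded above by the integrable variable $(X'-X)^+$. The reverse Fatou lemma gives $\mathbb E[U(X')-U(X)]\ge0$.

On $\{X\ge k\}$, we have $U(X')-U(X)\le\max(X'-X,-M)$. On $\{X<k\}$, the conditional mean of $U(X')-U(X)$ is at most $G(k-X)$. Writing $T(k)=\Pr(X\ge k)$, we obtain
$$\epsilon\,T(k)\le\mathbb E[G(k-X);X<k].$$
Adding $G(0)T(k)$ to both sides gives $T(k)\le\rho\,\mathbb E\,T(k-Y_1)$.

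Let $T^*(k)=\Pr(K_0+Y_1+\dots+Y_N\ge k)$. It equals $1$ for $k\le K_0$ and equals $\rho\,\mathbb E\,T^*(k-Y_1)$ for $k>K_0$. So $s=\sup_k(T(k)-T^*(k))^+$ satisfies $s\le\rho s$, and $s=0$. ∎

**Lemma 4.** *Let $\mathcal X=\mathbb Z_+^d$ and let Assumption 1 hold. For every $R$ there are $f$ supported on $\{0,\dots,R\}^d$ and $\mu$ optimal for $f$ with the following property. If $X\sim f$ and $X'$ is its successor under $(\mu,f)$, then the coordinatewise minimum $X'\wedge R$ has law $f$.*

*Proof.* Consider probability measures $\omega$ on $\{0,\dots,R\}^d\times\mathcal A$, with the weak topology, and let $f_\omega$ be the state marginal. Let $\Phi(\omega)$ consist of the measures $\omega'$ that meet two conditions:

- $f_{\omega'}$ is the law of $X'\wedge R$ when $(X,a)\sim\omega$ and $X'\sim\mathbf P(\cdot\mid X,a,f_\omega)$.
- $\int[V(x\mid f_\omega)-W(x,a\mid f_\omega)]\,d\omega'=0$.

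Each $\Phi(\omega)$ is nonempty and convex. The kernel is continuous in total variation, by Scheffé's lemma. With Lemma 1, this shows that $\Phi$ has a closed graph. By the Kakutani–Fan–Glicksberg theorem, such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point. Disintegrate it to obtain $\mu$, and choose optimal actions off the support. ∎

## Appendix B. Existence and Necessity: Proofs

**Proof of Theorem 1.** Put $K_0=\max(K,K_\kappa)$. Let $(\mu,f)$ be an SE or a pair from Lemma 4. Let $X\sim f$, and let $X'$ be its untruncated successor. In both cases $X_\ell\le_{st}X'_\ell$. Lemma 2 and Assumption 3 give the drift hypothesis of Lemma 3. So (2) holds.

Let $\Theta=K_0+Y_1+\dots+Y_N$. If $Z$ has an exponential moment, then $\rho\,\mathbb Ee^{sY_1}<1$ for small $s>0$. Hence $\mathbb Ee^{s\Theta}<\infty$.

Suppose $\mathbb EZ^{p+1}<\infty$. Then $\sum_{j\ge1}j^{p-1}G(j)<\infty$, so $\mathbb EY_1^p<\infty$. Since $\mathbb E(Y_1+\dots+Y_N)^p\le\mathbb EN^{p+1}\,\mathbb EY_1^p$, we have $\mathbb E\Theta^p<\infty$. Every $f$ satisfying (2) obeys
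$$\sum_{|x|>r}(1+|x|)^pf(x)\le d\,\mathbb E[(1+\Theta)^p;\Theta>r].$$
The right side tends to zero as $r\to\infty$. So the distributions satisfying (2) form a compact subset of $\mathfrak F_p$.

Take pairs $(\mu_R,f_R)$ from Lemma 4. Along a subsequence, $f_R\to f$ in $\mathfrak F_p$, and $\mu_R(\cdot\mid x)\to\mu(\cdot\mid x)$ weakly for every $x$. By Lemma 1, $\mu$ is optimal for $f$. For $|y|<R$,
$$f_R(y)=\sum_xf_R(x)\int\mathbf P(y\mid x,a,f_R)\,\mu_R(da\mid x).$$
Each integral converges and lies in $[0,1]$, so the equation passes to the limit. Thus $(\mu,f)$ is an SE. The same argument shows that a limit of SE population states is an SE population state. This gives compactness. ∎

**Proof of Theorem 2.** Define $Z$ by $\Pr(Z\ge k)=\min\{1,L\,\mathbf Q(|\xi|\ge k\mid a^*)\}$. Assumptions 1 and 2(a) hold with $n=1$.

For large $|x|$, the set $\mathcal A_\kappa(x,f)$ consists of the actions within $\kappa$ of maximizing $\frac\beta{1-\beta}\lambda\cdot v-C$. The function $v$ is continuous by dominated convergence. So for small $\kappa$, each $v_\ell$ has the sign of $v_\ell(a^*)$ on this set and is bounded away from zero there. If the two stated conditions hold, Assumption 3 follows and Theorem 1 applies.

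Conversely, let $X$ and $X'$ be consecutive values of coordinate $\ell$ in an SE. They have the same law, and $X'-X$ is integrable. Truncation and dominated convergence give
$$\mathbb E[(X'-k)^+-(X-k)^+]=0\qquad\text{for every }k\ge0.\tag{7}$$

Upward moves are always possible, so $X$ has unbounded support. Suppose $v_\ell(a^*)>0$, and take $k$ large. By Lemma 2, the integrand in (7) has positive conditional mean on $\{X\ge k\}$. It is nonnegative elsewhere, which is a contradiction.

Finally, the integrand is at least $-M$ on $\{X>k\}$ and at least $(\xi_\ell-k)^+$ on $\{X\le k\}$. Hence
$$M\Pr(X>k)\ge L^{-1}\Pr(X\le k)\sum_z(z_\ell-k)^+\,\mathbf Q(z\mid a^*).$$
Multiply by $k^{p-1}$ and sum over $k\ge1$. If $\mathbb EX^p<\infty$, then $\xi_\ell^+$ has a finite moment of order $p+1$ under $a^*$. ∎

## Appendix C. AME: Proof

**Proof of Theorem 3.** It suffices to consider subsequences along which $f_m\to f$ in $\mathfrak F_p$. Let player 1 use an arbitrary strategy in the $m$-th game, with states $X_t$ and actions $a_t$. Let $g_{m,t}$ be the empirical distribution of his opponents at date $t$.

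*The population.* We show that $\|g_{m,t}-f\|\to0$ in probability for each $t$. Put
$$H_r(z)=\mathbb E[(1+|z|+\Sigma_t)^p;\ |z|+\Sigma_t>r].$$
By (6),
$$\mathbb E\sum_{|y|>r}(1+|y|)^pg_{m,t}(y)\le\sum_zg_m(z)H_r(z).$$
Since $H_r(z)\le(1+|z|)^p\,\mathbb E(1+\Sigma_t)^p$, the right side tends to zero as first $m$ and then $r$ tend to infinity. It is therefore enough to prove convergence at each $y$.

We use induction on $t$, the case $t=0$ being the hypothesis. An opponent in state $z$ faces the population state
$$g_{m,t}^z=g_{m,t}+\frac{\mathbf 1_{X_t}-\mathbf 1_z}{m-1}.$$
For fixed $z$, this tends to $f$ in probability, because $X_t$ is tight by (6). Given the history, $g_{m,t+1}(y)$ has variance at most $1/(m-1)$ and mean
$$\sum_zg_{m,t}(z)\int\mathbf P_m(y\mid z,a,g^z_{m,t})\,\mu_m(da\mid z).$$
Replace $g_{m,t}$ and $g_{m,t}^z$ by $f_m$. The error tends to zero in probability, by equicontinuity on a finite set of states $z$ and the small mass outside it. By invariance, the resulting expression is $f_m(y)$, which tends to $f(y)$. This completes the induction.

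*Payoffs.* Let $V_m$ and $W_m$ be the functions of Lemma 1 for the $m$-th primitives at $f_m$. Define
$$r_{m,t}=\pi_m(X_t,a_t,g_{m,t})+\beta\sum_y\mathbf P_m(y\mid X_t,a_t,g_{m,t})V_m(y)-W_m(X_t,a_t).$$
By telescoping, player 1's payoff equals
$$V_m(x)+\sum_t\beta^t\,\mathbb E[W_m(X_t,a_t)-V_m(X_t)]+\sum_t\beta^t\,\mathbb Er_{m,t}.$$
The first sum is nonpositive, and it is zero when he uses $\mu_m$.

For each $t$, we have $r_{m,t}\to0$ in probability. This follows from tightness of $X_t$, equicontinuity, and uniform convergence of the sums over $y$. Also $|r_{m,t}|\le C_2(1+|X_t|)^n$ for a constant $C_2$. By (6), this bound is uniformly integrable and has mean $O((1+t)^n)$. So the second sum tends to zero. Since the strategies were arbitrary, $\Gamma_m(x,g_m)\to0$.

*Random initial states.* Under independent sampling from $f_m$,
$$\mathbb E\|g_m-f_m\|\le\frac{1}{\sqrt{m-1}}\sum_{|y|\le r}(1+|y|)^p+2\sum_{|y|>r}(1+|y|)^pf_m(y).$$
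Compactness makes the last term uniformly small for large $r$. So $\|g_m-f_m\|\to0$ in probability, and hence $\Gamma_m(x,g_m)\to0$ in probability. For fixed $x$, the gain is uniformly bounded by (6), so its mean tends to zero. ∎

**Proof of Corollary 1.** The first part combines Theorems 1 and 3. Under the uniform hypotheses, $L$ and $\eta_r$ in Lemma 2 can be chosen independently of $m$, and hence so can $K_0$. All oblivious equilibria therefore lie in the compact set defined by (2), and Theorem 3 applies. ∎
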